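\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\acc}{\mathit{access}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\sel}{\mathit{select}}
\newcommand{\cnt}{\mathit{count}}
\newcommand{\pair}{\mathit{pair}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}

\title{A Simple Proof of the Optimal Bounds\\ for Representing Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belazzougui and Navarro showed that $\rank$ queries on a sequence of length $n$ over an alphabet of size $\sigma\le n$ take time $\Theta(\lg\frac{\lg\sigma}{\lg w})$ with $w$-bit words. This time is necessary even with $n\cdot w^{O(1)}$ bits of space, and it can be attained in compressed space. Their lower bound rests on the predecessor lower bound of P\u{a}tra\c{s}cu and Thorup. In this article we prove it from first principles, by a single short induction whose main step is a union bound. We also give a shorter derivation of the matching upper bound in compressed space, with constant or almost-constant time for $\acc$ and $\sel$.
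\end{abstract}

\section{Introduction}

Text indexes, labeled trees and many other compact data structures rely on three queries over a sequence $S[1,n]$ with symbols in $[1,\sigma]$:
\begin{itemize}
\item $\acc(S,i)$ returns the symbol at position $i$;
\item $\sel_a(S,j)$ locates the $j$th copy of symbol $a$; and
\item $\rank_a(S,i)$ counts the copies of $a$ among the first $i$ positions.
\end{itemize}
The space is usually compared with $nH_0(S)=\sum_a n_a\lg(n/n_a)\le n\lg\sigma$, where $n_a$ is the frequency of $a$.

Wavelet trees \cite{GGV03} answer the three queries in time $O(\lg\sigma)$, and their multiary version \cite{FMMN07} takes constant time on polylogarithmic alphabets. For large alphabets, Golynski et al.~\cite{GMR06} reached time $O(\lg\lg\sigma)$, which Barbay et al.~\cite{BCGNN14} retained within $nH_0(S)+o(nH_0(S))+o(n)$ bits. Belazzougui and Navarro \cite{BN15} then determined the complexity of $\rank$. They achieved time $O(\lg\frac{\lg\sigma}{\lg w})$ in that space, and showed that no structure of $n\cdot w^{O(1)}$ bits is faster.

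Their lower bound is a short reduction, and its difficulty lies in the theorem of P\u{a}tra\c{s}cu and Thorup \cite{PT06} that it invokes. The earlier predecessor bounds \cite{Ajt88,MNSW98,BF02} cannot replace that theorem, because they do not distinguish linear from polynomial space. Its proof extends the cell-probe model with published bits and with queries that may be rejected, and it works with correlated distributions of data and queries. A general cell-probe elimination lemma is then combined with two reductions, an entropy argument and a schedule of parameters. The later works on sequences that we know to need this theorem, such as \cite{FKKP18,KK25}, also use it as a black box.

We reprove both halves of the result of Belazzougui and Navarro.

\begin{enumerate}
\item We prove the lower bound \cite[Thm.~2]{BN15} without using any earlier result. We fix a query algorithm, draw many independent inputs, and bound the probability that \emph{some} memory content makes the algorithm correct. This probability is so small that a union bound pays for guessing the result of the first probe.

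The recursive plan is that of P\u{a}tra\c{s}cu and Thorup. From them we take the subproblems that share a memory, the hiding of the data in a random part of the key, and the choice between revealing a few cells and sampling cells. Our contribution is the form of the inductive statement (Lemma~\ref{lem:main}), which removes the need for the apparatus described above. The final passage to $\rank$ simplifies the reduction in \cite{BN15} by using rank parities, as in \cite{MNSW98}.

\item We prove the matching upper bounds in linear, succinct and zeroth-order compressed space \cite[Thms.~4, 6 and 8]{BN15}. The components are known, and we credit them where they appear. The argument is shorter mainly because we allow $O(1)$ wasted bits per symbol throughout, and observe at the end that this waste falls only on rare symbols.
\end{enumerate}

Table~\ref{tab:compare} compares the proofs. We do not revisit the other results of \cite{BN15}, which concern high-order compression, self-indexes, and $o(n)$ redundancy with slower queries.

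\begin{table}[t]
\caption{Ingredients of the previous proof and of the present one.}
\label{tab:compare}
\medskip\centering\small
\begin{tabular}{l|p{5.7cm}|p{5.3cm}}
& Previous proof \cite{BN15,PT06} & This article\\ \hline
Lower bound & Cell-probe elimination with published bits and rejection; colored predecessor search & One induction with a union bound; one table lookup\\[1ex]
Predecessor search & Van Emde Boas recursion, base case, and space reduction & A sampled trie\\[1ex]
Small alphabets & Two-level directories, dense and sparse blocks, monotone hashing & One unary bitmap per digit, and packed comparisons
\end{tabular}
\end{table}

We use the conventions of \cite{BN15}. The word size is $w=\Omega(\lg n)$, queries are deterministic, and times are worst-case. The lower bound holds in the cell-probe model. The upper bounds hold on a RAM with the usual arithmetic and bitwise operations, and $O(w)$ bits of constants are not counted. We assume $n,\sigma\ge2$ and $w\ge16$. In asymptotic time bounds, $\lg x$ stands for $\max(1,\log_2x)$.

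The upper bounds use four standard tools.
\begin{description}
\item[Bitmaps \cite{Cla96,Mun96}.] A bitmap of length $m$ can be stored in $O(m)$ bits with constant-time $\rank$ and $\sel$.
\item[Dictionaries \cite{FKS84}.] If $\lg u=O(w)$, then $m$ keys from $[0,u)$ with $O(\lg u)$-bit values can be stored in $O(m\lg u)$ bits with constant-time lookups.
\item[Permutations \cite{MRRR12}.] For any integer $f\ge1$, a permutation $\pi$ of $[1,m]$ can be stored in $(1+O(1/f))\,m\lg m+O(m)$ bits, so that $\pi$ takes time $O(1)$ and $\pi^{-1}$ takes time $O(f)$.
\item[Polylogarithmic alphabets \cite{FMMN07}.] If $\sigma=\lg^{O(1)}n$, then $S$ can be stored in $nH_0(S)+o(n)$ bits with constant time for the three queries.
\end{description}

Section~\ref{sec:lower} contains the whole lower bound. Section~\ref{sec:upper} matches it with $O(n\lg\sigma)$ bits, and Sections~\ref{sec:succinct} and~\ref{sec:compressed} reduce the space. Section~\ref{sec:concl} concludes, and the appendix describes two search routines.

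\section{Lower Bound for Rank}\label{sec:lower}

We show that it is hard to retrieve single bits from a collection of bitmaps with few runs, and then that $\rank$ can retrieve them. An algorithm that answers a fixed query with $t$ probes is a decision tree of depth at most $t$. Each internal node names a memory cell and has one child for each of its $2^w$ possible contents, and each leaf holds an answer.

\subsection{The Hard Bitmaps}

Fix an integer $B\ge2$, and let $s_t=B^{4^t}$ and $\varepsilon=2w/B$. We define a distribution $\D_t$ on bitmaps of length $s_t^3$. A bitmap from $\D_0$ is all 0s or all 1s, with equal probability.

For $t\ge1$, put $s=s_{t-1}$ and $V=s^6$. Concatenate $s^3$ independent bitmaps from $\D_{t-1}$, called \emph{pieces}, into a bitmap $Z[1,V]$. Then fill a $V\times V$ matrix in one of two ways, each with probability $1/2$:
\begin{itemize}
\item \emph{Stretch:} for every $v$, all the entries of row $v$ equal $Z[v]$.
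\item \emph{Shift:} one uniformly random row equals $Z$, and all the other rows are zero.
\end{itemize}
Reading the matrix by rows gives the bitmap, of length $V^2=s_t^3$. We call the choice made (stretch, or shift to a particular row) its \emph{shape}. The shape is independent of $Z$.

Both operations preserve the number of runs of 1s. Since $s_t=s^3\cdot s_{t-1}$, it follows by induction that a bitmap from $\D_t$ has at most $s_t/B$ runs of 1s.

\paragraph{Example}
With the toy value $V=4$ and $Z=0110$, stretching gives $0000\;1111\;1111\;0000$, and shifting to row 3 gives $0000\;0000\;0110\;0000$. In the first case the row of a query selects a bit of $Z$, and in the second case its column does. \hfill$\Box$

\subsection{Eliminating the Probes}

A \emph{$(k,t)$-scheme} consists of a set of queries $Q\subseteq[1,k]\times[1,s_t^3]$ and, for each query, a decision tree of depth at most $t$ over a common memory of $ks_t$ cells. The scheme \emph{serves} bitmaps $X_1,\dots,X_k$ if there is a content of the memory on which the tree of every $(j,x)\in Q$ outputs $X_j[x]$.

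\begin{lemma}\label{lem:main}
Fix a $(k,t)$-scheme with query set $Q$, and draw $X_1,\dots,X_k$ independently from $\D_t$. The scheme serves them with probability at most
\[
2^{\,\varepsilon tk\;-\;8^{-t}|Q|/s_t^3}.
\]
\end{lemma}

We use induction on $t$. For $t=0$ the answers are constants. The queries involve at least $|Q|/s_0^3$ bitmaps, and each of these independently agrees with the answers with probability at most $1/2$.

Now let $t\ge1$, $s=s_{t-1}$, $V=s^6$ and $\alpha=8^{-(t-1)}$. The memory has $ks^4$ cells. By adding dummy probes we may assume that every tree starts with a probe, whose address we call the \emph{first cell} of the query.

\paragraph{Choosing cells}
Group the queries of $Q$ by the row, in one of the $k$ matrices, on which they fall. A row is \emph{wide} if its queries have more than $s^2$ distinct first cells, and \emph{narrow} otherwise. Let $W$ be the number of wide rows and $N$ the number of queries in narrow rows, so that
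\begin{equation}\label{eq:Q}
|Q|\le WV+N.
\end{equation}
A set of cells \emph{hits} a row if it contains the first cell of some query of that row. If we draw $ks^2$ cells uniformly and independently, they miss a given wide row with probability at most $(1-s^2/(ks^4))^{ks^2}\le1/e<1/2$. Hence we can fix a set $K$ of at most $ks^2$ cells that hits at least $W/2$ wide rows. This set depends only on the scheme.

\paragraph{Removing the first probe}
Condition on the shapes of $X_1,\dots,X_k$. The underlying bitmaps $Z_1,\dots,Z_k$ still consist of $ks^3$ independent pieces from $\D_{t-1}$. For each $j$ we choose a set $Y_j$ of positions of $Z_j$, and for each such position a \emph{representative} query of $Q$ whose correct answer is that bit of $Z_j$.
\begin{enumerate}
\item If $X_j$ is stretched, $Y_j$ is the set of its rows that are hit by $K$. The representative of $v\in Y_j$ is a query of row $v$ whose first cell is in $K$.
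\item If $X_j$ is shifted to a narrow row, $Y_j$ is the set of columns of the queries in that row. These queries are the representatives.
\item If $X_j$ is shifted to a wide row, $Y_j$ is empty.
\end{enumerate}
In total the representatives have at most $|K|+ks^2\le2ks^2$ first cells.

Consider any of the at most $2^{2wks^2}$ ways to assign contents to these cells. Replace the tree of each representative by the subtree that the assignment selects below the root. We obtain a $(ks^3,t-1)$-scheme for the pieces, with $\sum_j|Y_j|$ queries. Its memory has the required size, because $ks^4=ks^3\cdot s_{t-1}$. It depends on the shapes and on the assignment, but not on the pieces.

If the original scheme serves $X_1,\dots,X_k$ with some memory content, then the new scheme whose assignment agrees with that content serves the pieces. Let $p$ be the probability that the original scheme serves $X_1,\dots,X_k$, given the shapes. The union bound and the induction hypothesis yield
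\[
p\;\le\;2^{2wks^2}\cdot2^{\,\varepsilon(t-1)ks^3-\alpha\sum_j|Y_j|/s^3}.
\]
As $p\le1$, we have $p\le p^{1/s^3}$. (Taking a root of a union bound is a device familiar from coding theory \cite{Gal65}.) Writing $y_j=|Y_j|/V\in[0,1]$ and using $2w/s\le\varepsilon$, we get
\begin{equation}\label{eq:p}
p\;\le\;2^{\varepsilon tk}\prod_{j=1}^k2^{-\alpha y_j}.
\end{equation}

\paragraph{Averaging over the shapes}
Each $y_j$ depends only on the shape of $X_j$, so the $y_j$ are independent. A bitmap is stretched with probability $1/2$, and it is shifted to any given row with probability $1/(2V)$. By the choice of $K$ and by \eqref{eq:Q},
\[
\sum_j\E[y_j]\;\ge\;\frac12\cdot\frac{W/2}{V}+\frac1{2V}\cdot\frac NV\;\ge\;\frac{|Q|}{4V^2}.
\]
For $z\in[0,1]$ we have $2^{-z}\le1-z/2\le2^{-z/2}$, and so $\E[2^{-\alpha y_j}]\le1-\alpha\E[y_j]/2\le2^{-\alpha\E[y_j]/2}$. Taking expectations in \eqref{eq:p} now gives
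\[
\E[p]\;\le\;2^{\,\varepsilon tk-\alpha|Q|/(8V^2)}\;=\;2^{\,\varepsilon tk-8^{-t}|Q|/s_t^3},
\]
which proves the lemma. \hfill$\Box$

\subsection{From Bitmaps to Rank}

Assume $w\ge\lg(n+1)$. Suppose that a structure stores any string of length $n$ over $[1,\sigma]$ in $\lambda n$ cells, for an integer $\lambda\ge1$, and answers $\rank$ with $t$ probes. Set
\[
B=8\lambda w^3,\qquad
h=\left\lfloor\frac12\lg\frac{\lg\min(\sigma,n)}{\lg B}\right\rfloor-1 .
\]
We claim that $t\ge h$. Suppose instead that $t<h$, so that $h\ge1$. Bitmaps from $\D_h$ have length $u=s_h^3$ and at most $r=s_h/B$ runs of 1s. The choice of $h$ ensures $s_h^4\le\min(\sigma,n)$, and thus $u\le\sigma$ and $2ru\le n$.

Take $\lfloor n/(2ru)\rfloor$ groups of $u$ such bitmaps, and number the bitmaps from $1$ to $u$ within each group. The total number $k$ of bitmaps satisfies $n/(4r)\le k\le n/(2r)$. A \emph{flip} of a bitmap $X$ is a position $x\in[1,u+1]$ with $X[x]\ne X[x-1]$, where $X[0]=X[u+1]=0$. Each bitmap has an even number of flips, at most $2r$, and $X[x]$ is the parity of the number of flips up to $x$.

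List the flips of all the bitmaps, sorted by group and then by position. There are at most $2rk\le n$ of them. We store two components.
\begin{enumerate}
\item The $\rank$ structure for the string $S$ that gives, for each flip in the list, the number of its bitmap. The string is padded arbitrarily at the end to length $n$.
\item A table $P$ of $k$ cells. For a group $g$ and $x\in[1,u]$, the entry $P[g,x]$ counts the flips in earlier groups plus those of group $g$ at positions up to $x$.
\end{enumerate}
Then bit $x$ of bitmap $a$ of group $g$ equals
\[
\rank_a(S,P[g,x])\bmod2,
\]
because every earlier group contributes an even number of copies of $a$.

\paragraph{Example}
A single group with the bitmaps $110$, $011$ and $010$ has the flips $\{1,3\}$, $\{2,4\}$ and $\{2,3\}$. Thus $S=123132$ and $P=(1,3,5)$. The third bit of the first bitmap is $\rank_1(S,5)\bmod2=0$. \hfill$\Box$

\medskip
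Any bit is therefore retrieved with $t+1\le h$ probes, from a memory of $\lambda n+k\le2\lambda n\le nB/4\le ks_h$ cells. This is a $(k,h)$-scheme that contains all the $ku$ queries and serves every input. Lemma~\ref{lem:main} then forces $\varepsilon h\ge8^{-h}$. Since $4^h\le\lg s_h\le w$, we obtain
\[
B\;\le\;2wh\,8^h\;\le\;w\,16^h\;\le\;w^3,
\]
which contradicts the choice of $B$. This proves the claim.

\begin{theorem}\label{thm:lower}
Let $w\ge\lg(n+1)$. A structure that stores strings of length $n$ over $[1,\sigma]$ in $\lambda n$ cells needs more than
\[
\frac12\lg\frac{\lg\min(\sigma,n)}{\lg(8\lambda w^3)}-2
\]
probes for $\rank$. Consequently, for any $w=\Omega(\lg n)$ and $\sigma\le n\cdot w^{O(1)}$, a structure of $n\cdot w^{O(1)}$ bits needs time $\Omega(\lg\frac{\lg\sigma}{\lg w})$.
\end{theorem}

For the second statement, widen the cells by a constant factor if necessary and take $\lambda=w^{O(1)}$. Then use that $\lg\sigma\le\lg\min(\sigma,n)+O(\lg w)$, and that at least one probe is needed.

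\section{Matching Upper Bound for Rank}\label{sec:upper}

Assume for now that $\sigma\le2n$. Sort the pairs $(S[i],i)$ lexicographically. Let $\pair(p)$ be the $p$th of them, and for $0\le i\le n$ let $\cnt(a,i)$ be the number of them that are at most $(a,i)$. Then
\begin{equation}\label{eq:pairs}
\rank_a(S,i)=\cnt(a,i)-\cnt(a,0),\qquad
(a,\sel_a(S,j))=\pair(\cnt(a,0)+j).
\end{equation}

\paragraph{Reduction to chunks}
Following Golynski et al.~\cite{GMR06}, cut $S$ into chunks of length $\sigma$, the last one possibly shorter. Let $n_{a,c}$ be the frequency of $a$ in chunk $c$. Concatenate the segments $1^{n_{a,c}}0$, in lexicographic order of $(a,c)$, into a bitmap $A$ of length $O(n)$. Its 1s correspond, in order, to the sorted pairs.

One $\sel_0$ on $A$ gives the number $e(a,c)$ of 1s before segment $(a,c)$, and in particular $\cnt(a,0)=e(a,1)$. If position $i$ lies in chunk $c$, then $\cnt(a,i)$ is $e(a,c)$ plus a $\rank_a$ inside that chunk. One $\sel_1$ gives the segment $(a,c)$ that contains the $p$th 1, and then $\pair(p)$ is found by selecting the $(p-e(a,c))$th copy of $a$ in chunk $c$. By \eqref{eq:pairs}, with $O(n)$ extra bits and constant extra time, each of the three queries reduces to one query of the same kind inside a chunk.

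\paragraph{Inside a chunk}
Write $\cnt_c$ and $\pair_c$ for the two functions on chunk $c$. Encode each of its pairs $(a,i)$ as the integer $a(\sigma+1)+i<(\sigma+1)^2$. The predecessor structure of Lemma~\ref{lem:pred} in the appendix computes $\cnt_c$ in time $O(\lg\frac{\lg\sigma}{\lg w})$. Plain arrays hold the chunk itself and the values $\pair_c(p)$ and $\cnt_c(a,0)$, which gives $\acc$ and $\sel$ in constant time. Every chunk receives a slot of the same size, $O(\sigma\lg\sigma)$ bits, so no pointers to chunks are needed.

If $\sigma>n$ and symbols fit in $O(1)$ words, we first rename the occurring symbols into $[1,n]$, using a dictionary and an array for the inverse map.

\begin{theorem}\label{thm:linear}
With $O(n\lg\sigma)$ bits one can support $\acc$ and $\sel$ in constant time, and $\rank$ in time $O(\lg\frac{\lg\min(\sigma,n)}{\lg w})$.
\end{theorem}

\section{Reaching Succinct Space}\label{sec:succinct}

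From now on $\sigma\le n$. We give two representations of size $(1+\delta)\,n\lg\sigma+O(n)$ bits, for small $\delta$. Their bounds hold for every length $n$ with the same constants, so that we can later apply them to subsequences.

\subsection{Small Alphabets}

Let $\ell=\lfloor(\lg w)/4\rfloor$, and number the symbols from 0 in this subsection. Suppose first that the alphabet has size $2^b\le2n$, with $1\le b\le\ell$. We store the string plainly, together with the bitmap $A$. A chunk has at most $2^b$ symbols of $b$ bits, so Lemma~\ref{lem:word} in the appendix answers its queries in constant time. Thus $nb+O(n)$ bits give $\acc$, $\cnt$ and $\pair$ in constant time.

In general, split the $\lceil\lg\sigma\rceil$ bits of a symbol into $d=O(1+\frac{\lg\sigma}{\lg w})$ digits of $\ell$ bits, the last one possibly shorter. Sort $S$ by stable radix sort, starting from the least significant digit. Let $S_j$ be the sequence of $j$th digits, in the order that the elements have just before pass $j$. We store each $S_j$ as in the previous paragraph. This layout is a multiary wavelet matrix \cite{CNO15}.

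Pass $j$ moves position $i$ to $\cnt_{S_j}(S_j[i],i)$, and $\pair_{S_j}$ undoes the move. After the last pass, the elements are in the order of the sorted pairs of $S$. So we obtain $\acc$ by following an element forward and reading its digits, and $\pair$ by following it backward.

For $\cnt(a,i)$, let $a_j$ be the $j$th digit of $a$, and set $i_0=i$ and $i_j=\cnt_{S_j}(a_j,i_{j-1})$. After pass $j$ the elements are sorted by their $j$ lowest digits and then by original position. By induction on $j$, exactly $i_j$ of them are at most $(a,i)$ in that order. Hence $i_d=\cnt(a,i)$, and \eqref{eq:pairs} gives $\rank$ and $\sel$. The space is $n\lceil\lg\sigma\rceil+O(nd)$ bits.

\begin{lemma}\label{lem:small}
With $(1+O(1/\lg w))\,n\lg\sigma+O(n)$ bits one can support the three queries in time $O(1+\frac{\lg\sigma}{\lg w})$.
\end{lemma}

\subsection{Larger Alphabets}

Fix an integer $f\ge1$. We keep the reduction to chunks, and store three components for each chunk $c$. The first two are those of Golynski et al.~\cite{GMR06}.
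\begin{enumerate}
\item The bitmap $1^{n_{1,c}}0\cdots1^{n_{\sigma,c}}0$, which gives $\cnt_c(a,0)$ and the symbol of $\pair_c(p)$ in constant time.
\item The permutation $\pi$ that maps $p$ to the position in $\pair_c(p)$. By storing either $\pi$ or its inverse, we choose which of them takes time $O(1)$ and which takes time $O(f)$.
\item The structure of Lemma~\ref{lem:pred} on the sampled pairs $\pair_c(f),\pair_c(2f),\dots$
\end{enumerate}
The first two components give $\pair_c$, and hence $\sel$, with one evaluation of $\pi$. The symbol at position $i$ is the symbol of pair number $\pi^{-1}(i)$. If $p$ sampled pairs are at most $(a,i)$, then $pf\le\cnt_c(a,i)<(p+1)f$, and we find the exact value by scanning fewer than $f$ pairs.

Over all the chunks, the components take $O(n)$, $(1+O(1/f))\,n\lg\sigma+O(n)$ and $O((n/f)\lg\sigma+n)$ bits, respectively. The full chunks again use slots of equal size.

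\begin{lemma}\label{lem:large}
With $(1+O(1/f))\,n\lg\sigma+O(n)$ bits one can support either of $\acc$ and $\sel$ in time $O(1)$, the other in time $O(f)$, and $\rank$ in time $O(f^2+\lg\frac{\lg\sigma}{\lg w})$.
\end{lemma}

\section{Reaching Compressed Space}\label{sec:compressed}

We use a coarse form of the alphabet partitioning of Barbay et al.~\cite{BCGNN14}. Each symbol with $n_a\ge n/\lg n$ forms a class by itself. The other occurring symbols are called \emph{rare}, and are grouped by the value of $\lfloor\lg n_a\rfloor$. The values in $[1,n]$ that do not occur in $S$ form one more class. There are $O(\lg n)$ classes.

Let $M[a]$ be the class of $a\in[1,n]$, and let $C[i]=M[S[i]]$. We store $M$ and $C$ with the structure for polylogarithmic alphabets. For a class $\gamma$ of $\sigma_\gamma$ occurring symbols, let $S_\gamma$ be the subsequence of $S$ formed by those symbols, with $a$ renamed $a'=\rank_\gamma(M,a)$. Its length is $m_\gamma\ge\sigma_\gamma$. We store $S_\gamma$ by Lemma~\ref{lem:small} or~\ref{lem:large}, except that nothing is needed if $\sigma_\gamma=1$. Locating these structures takes $O(\lg^2n)$ bits. Queries about absent symbols are trivial, and each other query becomes one query on some $S_\gamma$:
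\begin{align*}
\rank_a(S,i)&=\rank_{a'}(S_\gamma,\rank_\gamma(C,i)), &&\gamma=M[a],\\
\sel_a(S,j)&=\sel_\gamma(C,\sel_{a'}(S_\gamma,j)), &&\gamma=M[a],\\
\acc(S,i)&=\sel_\gamma(M,\acc(S_\gamma,\rank_\gamma(C,i))), &&\gamma=C[i].
\end{align*}

\paragraph{Space analysis}
Let $\rho$ be the number of positions of $S$ that hold rare symbols. Each contributes at least $\lg\lg n$ to $nH_0(S)$, so $\rho\le nH_0(S)/\lg\lg n$. The frequencies in a class are within a factor of 2, so a rare symbol $a$ of class $\gamma$ satisfies $m_\gamma\ge\sigma_\gamma n_a/2$. Equivalently,
\[
\lg(n/m_\gamma)+\lg\sigma_\gamma\le\lg(n/n_a)+1.
\]
For the other occurring symbols the same holds without the final 1. Summing over the positions of $S$,
\[
nH_0(C)+\sum_\gamma m_\gamma\lg\sigma_\gamma\le nH_0(S)+\rho .
\]
Each stored $S_\gamma$ takes $(1+\delta)\,m_\gamma\lg\sigma_\gamma+O(m_\gamma)$ bits. Only classes of rare symbols are stored, so the terms $O(m_\gamma)$ add up to $O(\rho)$. If $\delta=o(1)$, then $C$ and all the $S_\gamma$ take $nH_0(S)+o(nH_0(S))+o(n)$ bits.

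It remains to account for $M$. If $z$ distinct symbols occur in $S$, then $nH_0(M)\le z\lg(en/z)+O(z\lg\lg n)$. This is $o(n)$ when $z\le n/\lg n$. Otherwise it is $O(z\lg\lg n)$, which is $o(nH_0(S))$. Indeed, the $i$th most frequent symbol has $n_a\le n/i$, and so $nH_0(S)\ge\lg z!=\Omega(z\lg n)$.

\paragraph{Choosing the representation}
As in \cite{BN15}, the asymptotics refer to one of two regimes. If $\lg\sigma=O(\lg w)$, we use Lemma~\ref{lem:small}. Then all the times are constant, and $\delta=O(1/\lg w)=o(1)$.

If $\lg\sigma=\omega(\lg w)$, we use Lemma~\ref{lem:large}, with the same parameter for all the classes. Given a function $f(n,\sigma)=\omega(1)$, this parameter is the ceiling of the minimum of $f(n,\sigma)$ and $(\lg\frac{\lg\sigma}{\lg w})^{1/2}$. It tends to infinity, so $\delta=o(1)$, and its square is $O(\lg\frac{\lg\sigma}{\lg w})$.

\begin{theorem}\label{thm:compressed}
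Let $\sigma\le n$ and $f(n,\sigma)=\omega(1)$. With $nH_0(S)+o(nH_0(S))+o(n)$ bits one can support $\rank$ in time $O(\lg\frac{\lg\sigma}{\lg w})$, either of $\acc$ and $\sel$ in constant time, and the other in time $O(f(n,\sigma))$. In particular, $n\lg\sigma+o(n\lg\sigma)$ bits suffice.
\end{theorem}

\section{Conclusions}\label{sec:concl}

Theorems~\ref{thm:lower} and~\ref{thm:compressed} recover the result of Belazzougui and Navarro that $\rank$ takes time $\Theta(\lg\frac{\lg\sigma}{\lg w})$, from compressed space up to $n\cdot w^{O(1)}$ bits. The lower bound now depends only on Lemma~\ref{lem:main}, and it has explicit constants for any amount of space. We leave two questions about the method.
\begin{enumerate}
\item The predecessor lower bound is known to hold for randomized queries with bounded error \cite{PT07}. Our induction selects one query from each row that is hit, and needs that query to be correct. Is there an equally short argument that tolerates errors?
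\item Does the same formulation shorten the proof of the other branches of the predecessor trade-off \cite{PT06}, which concern superpolynomial universes?
\end{enumerate}

\appendix
\section{Searching Digits and Keys}

\subsection{Queries on Packed Digits}

We use the parallel comparison of Fredman and Willard \cite{FW93}. Let $1\le b\le\ell=\lfloor(\lg w)/4\rfloor$ and $q=2^b$. A word holds $b$-bit digits $y_0,\dots,y_{q-1}$, with $y_i$ at bit offset $ib$. A shorter list is padded arbitrarily. Put $F=(q+1)b\ge b+2$ and $E=\sum_{i<q}2^{iF}$.
\begin{enumerate}
\item \emph{Spread.} Multiplying by $\sum_{i<q}2^{iqb}$ makes $q$ disjoint copies of the list, and digit $i$ of copy $i$ lies at offset $iF$. Masking with $(q-1)E$ leaves $y_i$ alone in the $i$th field of $F$ bits.
\item \emph{Compare.} Let $U$ have fields $u_0,\dots,u_{q-1}\in[0,q]$, and let $-1\le x\le q$. Field $i$ of $(2q+x)E-U$ is $2q+x-u_i\in[0,4q)$, so its bit of value $2q$ is set exactly when $u_i\le x$. Shifting right by $b+1$ and masking with $E$ extracts these indicators. For $x\ge0$, the indicators of $u_i=x$ are the difference of those for $x$ and $x-1$.
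\item \emph{Count.} Multiplying the indicators by $E$ and keeping the lowest $q$ fields gives all their prefix sums. No field exceeds $q$, so there are no carries.
\end{enumerate}
The index of the $j$th digit equal to $x$ is the number of prefix sums that are at most $j-1$, so it is found by repeating steps 2 and 3. All the numbers have $O(\sqrt w\lg w)$ bits, and the constants for all values of $b$ together take $O(w)$ bits.

\begin{lemma}\label{lem:word}
Given a packed list of at most $2^b$ digits of $b\le\ell$ bits, constant time suffices to count the digits of any prefix that are at most $x$, or equal to $x$, and to find the $j$th digit equal to $x$.
\end{lemma}

\subsection{Predecessor Queries}

We use the sampled trie of Willard \cite{Wil83}, with larger arity. Consider $m$ distinct keys in $[0,u)$, where $u\ge2$ and $\lg u=O(w)$. View them as strings of $d=O(1+\frac{\lg u}{\lg w})$ digits of $b=\min(\ell,\lceil\lg u\rceil)$ bits. Store them in a sorted array, and mark every $d$th key. The trie of the marked keys has at most $m+1$ nodes.

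A dictionary maps each node, identified by its depth and its prefix, to a record. The record holds the ranks, among the marked keys, of the first and last keys below the node. It also holds the number of children and a pointer to the packed, sorted list of their digits. All of this takes $O(\lg u)$ bits per node.

Given $x$, we first find the number $p$ of marked keys that are at most $x$ (zero if no key is marked). A binary search on the depth finds the deepest node $v$ that is a prefix of $x$. If $v$ is a leaf, $p$ is its rank. Otherwise, Lemma~\ref{lem:word} finds the last child of $v$ whose digit is smaller than the next digit of $x$, and $p$ is the last rank below that child. If there is no such child, $p$ is the first rank below $v$, minus one.

The number of keys that are at most $x$ now lies in $[pd,(p+1)d)$, and a binary search in the array determines it. Both searches take time $O(\lg d)$.

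\begin{lemma}\label{lem:pred}
A set of $m$ keys from $[0,u)$, with $u\ge2$ and $\lg u=O(w)$, can be stored in $O((m+1)\lg u)$ bits so that the keys not exceeding a given $x\in[0,u)$ are counted in time $O(\lg\frac{\lg u}{\lg w})$.
\end{lemma}

\end{document}
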